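\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GL}{\mathrm{GL}_3^+}

\title{Order Types and Radial Orderings\\ with $n^{\Theta(n)}$ Isotopy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two sets of $n$ labeled points in the plane are \emph{isotopic} if one
can be moved continuously to the other without ever making three points
collinear. Isotopic sets have the same order type and the same radial
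orderings. Ringel asked in 1956 whether the order type determines the
isotopy class, and Mn\"ev's universality theorem shows that it does not.
The classical constructions, however, produce only $2^{O(n)}$ classes
with a common order type, whereas the known upper bound is $n^{O(n)}$.

We show that the maximum is $n^{\Theta(n)}$. More precisely, there is a
constant $c>0$ such that, for large $n$, \emph{every} positive integer
$k\le n^{cn}$ is the number of isotopy classes of an order type, and of
a radial system, of $n$ points in general position. This follows from a
universality theorem in which a variable with $\sqrt n$ possible values
costs only a constant number of points. The theorem also implies that
$O(t/\log t)$ points can simulate $t$ steps of a nondeterministic Turing
machine, and that checking a point set against one fixed order type can
require $\Omega(n\log n)$ algebraic operations.
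\end{abstract}

\section{Introduction}\label{sec:intro}

Consider points $p_1,\dots,p_n$ in the plane that are in \emph{general
position}, so that no line contains three of them. Their
\emph{chirotope} $\chi$ records whether each triple $p_i,p_j,p_k$ makes
a left turn ($+1$) or a right turn ($-1$). We keep the labels and do not
identify mirror images, so we use \emph{order type} as a synonym for
chirotope. An \emph{abstract order type} is an assignment of signs that
obeys Knuth's axioms~\cite{knuth}. It is \emph{realizable} if it comes
from a point set.

The point sets with chirotope $\chi$ form an open set
$\cP(\chi)\subseteq\R^{2n}$, the \emph{realization space} of~$\chi$. We
call its connected components the \emph{isotopy classes} of~$\chi$. Two
point sets lie in the same class exactly if one can be deformed into the
other while staying in general position.

\paragraph{Radial systems.}
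The \emph{radial system} of a point set lists, for every point, the
counterclockwise cyclic order of the other points around it. How much
does this information tell us about the point set? On the level of order
types, the answer is known.

\begin{theorem}[Aichholzer et al.~\cite{urs}]\label{thm:urs}
Let $n\ge5$. At most $n-1$ order types on $n$ points share a radial
system. An order type with at least four points on the convex hull
shares its radial system with no other order type.
\end{theorem}

Aichholzer, Kusters, Mulzer, Pilz, and Wettstein~\cite{akmpw} find all
these order types in optimal $O(n)$ time. Thus, the first step of a
reconstruction, from the radial system to the order type, leaves few
choices. We study the second step, from the order type to the point set.
The \emph{isotopy classes of a radial system} are those of all order
types that have this radial system, and we ask how many there can be.

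\paragraph{Related work.}
Ringel~\cite{ringel} asked, in the dual language of line arrangements,
whether a realizable order type always has a single isotopy class.
Mn\"ev~\cite{mnev} proved that, on the contrary, realization spaces
modulo affine maps can have the homotopy type of any finite simplicial
complex. Simpler proofs are due to Shor~\cite{shor} and
Richter-Gebert~\cite{rg}; see also Matou\v{s}ek~\cite{matousek} and
Bj\"orner et al.~\cite{blswz}. Small disconnected examples were found by
Jaggi, Mani-Levitska, Sturmfels, and White~\cite{jmsw}, by
Suvorov~\cite{suvorov}, and, with collinear points allowed, by
Tsukamoto~\cite{tsukamoto}.

Two quantitative questions about order types have been settled up to a
constant in the exponent. There are $2^{\Theta(n\log n)}$ realizable
order types~\cite{gp,alon}, and integer realizations need coordinates of
size $2^{2^{\Theta(n)}}$ in the worst case~\cite{gps}. The counting
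argument also bounds the number of isotopy classes of one order type by
$2^{O(n\log n)}$. We are not aware of a previous superexponential lower
bound, and the classical universality constructions cannot give one.
With $n$ points, they model a system of $O(n)$ quadratic conditions in
$O(n)$ variables, and the solution set of such a system has $2^{O(n)}$
components.

\paragraph{Our results.}
We close this gap.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that the following holds for all
sufficiently large~$n$.
\begin{enumerate}
\item[(i)] For every integer $k$ with $1\le k\le n^{cn}$, there is an
order type of $n$ points in general position that has exactly $k$
isotopy classes. Its radial system also has exactly $k$ isotopy classes.
\item[(ii)] No order type and no radial system of $n$ points has more
than $(Cn)^{2n}$ isotopy classes.
\end{enumerate}
In particular, the least number of points for which some order type has
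exactly $k$ isotopy classes is $\Theta(\log k/\log\log k)$, as
$k\to\infty$.
\end{theorem}

Hence, up to a constant factor, naming the isotopy class may take as
many bits when the order type is known as when nothing is known.
Part~(ii) is a short application of Warren's theorem. Part~(i) comes
from a new universality theorem.

A \emph{program} is a sequence of \emph{steps}. Each step is an input,
the constant~$1$, or the sum, difference, or product of two earlier
steps. Some steps are marked as \emph{tests}, and a test is
\emph{passed} if its value is positive. A \emph{table system of size
$n$} consists of a program with at most $n$ steps, $m\ge1$ of which are
inputs, and a nonempty \emph{table} $T$ of at most $\sqrt n$ positive
integers, none of which exceeds $2^{\sqrt n}$. A \emph{solution} is a
vector in $T^m$ that passes all tests.

\begin{theorem}\label{thm:universality}
Given a table system of size $n$, we can compute in time polynomial in
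$n$ an abstract order type on $O(n)$ elements whose isotopy classes are
in bijection with the solutions.
\end{theorem}

The usual way to express $s\in T$ is the equation
$\prod_{\theta\in T}(s-\theta)=0$, which takes about $|T|$ operations
for each input. Even for $T=\{1,\dots,|T|\}$, a binary expansion takes
about $\log|T|$ operations. We use no new points for the individual
entries of an input. Instead, we use some of the quadratically many
lines that the other points already span. These lines cut $\sqrt n$ gaps
into a parabola on which a single point moves. The difficulty is that an
order type prescribes \emph{all} triples, so no triple may reveal which
entries were chosen.

We note two further consequences. A sorted order of $n$ numbers can be
verified with $n-1$ comparisons, but its planar analogue cannot be
verified in linear time.

\begin{corollary}\label{cor:verify}
For every large $n$, there is an order type $\chi$ on $n$ points such
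that every algebraic computation tree that decides whether $n$ given
points have order type $\chi$ has depth $\Omega(n\log n)$.
\end{corollary}

\begin{corollary}\label{cor:turing}
Fix a nondeterministic multitape Turing machine $M$. Suppose we are
given a word $w$ and a number $t\ge|w|$ such that all runs of $M$ on $w$
halt within $t$ steps. In time polynomial in~$t$, we can compute an
abstract order type on $O(t/\log t)$ elements that is realizable if and
only if $M$ accepts~$w$.
\end{corollary}

Realizability can be decided in $n^{O(n)}$ time~\cite{renegar}. By
Corollary~\ref{cor:turing}, an algorithm with running time $2^{O(n)}$
would simulate nondeterministic time $t$ in deterministic time
$2^{O(t/\log t)}$. We do not claim a time lower bound from this.
Indeed, subexponential simulations have recently been
announced~\cite{ss}.

The main new construction is in Section~\ref{sec:tables}.
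Sections~\ref{sec:chirotopes} and~\ref{sec:splitting} follow the
strategy of Mn\"ev and Shor, which combines von Staudt's constructions
with a perturbation. We give full proofs, because we need a version of
linear size that also controls the order type of a computed point set.

\section{Counting Isotopy Classes}\label{sec:counting}

We first dispose of the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
A realizable order type $\chi$ determines, for each $i$, the cyclic
order of the $n-1$ lines $p_ip_j$ around~$p_i$. For each $i$ and each
pair $j,k$ that is consecutive in this order, take the determinant that
gives the orientation of $p_i,p_j,p_k$. Let $W\subseteq\R^{2n}$ be the
set where none of these $n(n-1)$ quadratic polynomials vanishes. Then
$\cP(\chi)$ is an open subset of~$W$.

It is also closed in~$W$. Indeed, let $P\in W$ be a limit of
realizations of~$\chi$. The points of $P$ are distinct, since every pair
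occurs in one of the determinants. Around each point, the limits of the
angles between consecutive lines are nonnegative and add up to~$\pi$.
None of them is zero, since $P\in W$. So $P$ is in general position, and
by continuity its order type is~$\chi$.

Thus, every isotopy class of $\chi$ is a component of~$W$. By Warren's
theorem~\cite{warren}, the complement of $m\ge d$ quadrics in $\R^d$ has
at most $(O(m/d))^d$ components. This proves the bound for order types.
For radial systems, Theorem~\ref{thm:urs} adds a factor of at most
$n-1$, which the constant $C$ absorbs.
\end{proof}

For the lower bound, we keep track of components through a sequence of
spaces. A continuous open surjection with connected fibers induces a
bijection between components. We mostly need the following special case.
Let $X=\{(y,v): y\in Y,\ v\in C(y)\}$, where each $C(y)$ is a
\emph{nonempty} subset of a linear subspace, defined by finitely many
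strict affine inequalities. Suppose that the subspace and the
inequalities vary continuously with~$y$. Then we say that $X$ arises
from $Y$ by a \emph{convex choice}.

\begin{observation}\label{obs:choice}
A convex choice does not change the number of components.
\end{observation}

It will be convenient to use vectors and to allow degeneracies. A
\emph{sign function} is an alternating map $\chi$ from the triples of a
finite set to $\{-1,0,+1\}$. Let $\cV(\chi)$ be the space of all
families of vectors $v_i\in\R^3$ with
$\operatorname{sign}\det(v_i,v_j,v_k)=\chi(i,j,k)$. A point $(x,y)$ is
identified with the vector $(x,y,1)$. We write $\GL$ for the connected
group of real $3\times3$ matrices with positive determinant. The next
lemma is standard.

\begin{lemma}\label{lem:vectors}
If $\chi$ is the order type of a point set in general position, then
$\cP(\chi)$ and $\cV(\chi)$ have the same number of components.
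\end{lemma}

\begin{proof}
Vectors in general position fail to lie in an open halfspace exactly if
four of them have the origin in their convex hull. This can be read off
from~$\chi$, so every $v\in\cV(\chi)$ lies in an open halfspace. Let $X$
be the space of pairs $(v,g)\in\cV(\chi)\times\GL$ for which all $gv_i$
have a positive last coordinate. For fixed~$v$, the last row of $g$
ranges over a nonempty open convex cone, and the other two rows then
range over a connected set. So $X$ has as many components as
$\cV(\chi)$. On the other hand, $X$ is homeomorphic to
$\GL\times\R_{>0}^n\times\cP(\chi)$.
\end{proof}

\section{Encoding Tables by Orientations}\label{sec:tables}

We now replace the table by a condition on an order type. A
\emph{geometric program of size $n$} is a program with at most $n$ steps
and real inputs, together with a list of $J\le n$ \emph{output points}
$(x_1,y_1),\dots,(x_J,y_J)$ and a sign function $\omega$ on them. The
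coordinates $x_j,y_j$ are steps of the program. The \emph{feasible set}
$F\subseteq\R^m$ consists of the input vectors that pass all tests and
for which the output points have the orientations~$\omega$. Output
points that use the same step as their $x$-coordinate form a
\emph{column}. We require the following.
\begin{enumerate}
\item[(G1)] On $F$, all inputs have absolute value at most $2^{2^n}$.
\item[(G2)] On $F$, we have $y_1<\dots<y_J$, and $x_{j+1}\ge x_j+1$
unless the points $j$ and $j+1$ belong to the same column.
\item[(G3)] Three distinct output points have sign $0$ under $\omega$
exactly if they belong to one column.
\end{enumerate}

We will need a few very large constants. A step can at most square an
upper bound that is at least~$2$, so we have the following.

\begin{observation}\label{obs:large}
If the inputs of a program with $n$ steps have absolute value at most
$2^{2^n}$, then all steps have absolute value at most $2^{2^{2n}}$. A
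constant that exceeds any fixed power of this bound can be computed with
$O(n)$ further steps, by repeated squaring.
\end{observation}

We use this a bounded number of times, so all sizes remain linear. Our
algorithm writes down the steps for these constants, but it never
evaluates them.

\begin{proposition}\label{prop:tables}
Given a table system of size $n$, we can compute in polynomial time a
geometric program of size $O(n)$ whose feasible set is a disjoint union
of open cubes, one for each solution.
\end{proposition}

Each input will be represented by one point, which lies between two
columns. Thus, $2d$ columns can serve $d^2$ inputs. The following lemma
provides positions at which different inputs do not interfere.

\begin{lemma}\label{lem:anchors}
Given $d$, we can find in polynomial time points
$A_1,\dots,A_d,B_1,\dots,B_d$ in $\{1,\dots,W\}^2$, with $W=O(d^6)$,
such that the \emph{anchors}
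\[
 2A_i,\qquad 2B_j,\qquad A_i+B_j\qquad(1\le i,j\le d)
\]
have distinct $x$-coordinates, and their only collinear triples are
$\{2A_i,\,A_i+B_j,\,2B_j\}$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d,f_1,\dots,f_d$ be the standard basis of $\R^{2d}$.
The anchors are the images of the vectors $2e_i$, $2f_j$, and $e_i+f_j$
under a linear map to the plane. Suppose that three of these vectors are
collinear. The sums of their first $d$ coordinates are all equal or all
different. In the first case they would be three vertices of a cube,
which is impossible. In the second case the sums are $2,1,0$, so one
vector is the midpoint of the other two, and the triple is
$\{2e_i,e_i+f_j,2f_j\}$.

Hence, the determinants of all other triples of anchors are nonzero
polynomials in the coordinates of the $A_i$ and $B_j$, and so are the
differences of $x$-coordinates. There are $O(d^6)$ such polynomials, of
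degree at most two. We fix the coordinates one at a time and keep all
polynomials nonzero. Each polynomial excludes at most two values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tables}]
Let the table be $T=\{\theta_0<\dots<\theta_g\}$, and set
$H=2^{2^{2n+2}}$.

\emph{Rounding.} Change each coordinate of a vector $s\in T^m$ by less
than $1/H$. Before and after the change, the first $j$ steps are bounded
by $M_j=2^{2^{n+j}}$. Step $j$ increases the error bound by a factor of
at most $2M_{j-1}\le M_j$. So no step changes by more than
$M_1\cdots M_n/H<1/2$. At $s$, all steps are integers. We replace each
test $v>0$ by the test $2v-1>0$. Then all points of the cube
$s+(-1/H,1/H)^m$ pass the new tests if $s$ is a solution, and none of
them does otherwise.

It remains to force each input $s$ to lie within distance less than
$1/H$ of~$T$. For each input, we compute $z=Hs$ and add the \emph{range
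tests} $H\theta_0-1<z<H\theta_g+1$. For $l=1,\dots,g$, let
\[
 \alpha_l=H\theta_{l-1}+1,\qquad \beta_l=H\theta_l-1,\qquad
 \sigma_l=\alpha_l+\beta_l,\qquad \pi_l=\alpha_l\beta_l .
\]
Given the range tests, the condition that we need is
\begin{equation}\label{eq:gaps}
 (z-\alpha_l)(z-\beta_l)>0\qquad\text{for } l=1,\dots,g .
\end{equation}
With $Z=H\theta_g+1$, the numbers $z,\alpha_l,\beta_l$ lie in $(0,Z)$,
and $\sigma_1<\dots<\sigma_g$ are integers.

\emph{The output points.} Apply Lemma~\ref{lem:anchors} with
$d=\lceil\sqrt m\,\rceil$, and give each input its own pair $(i,j)$. Let
$D\ge100Z^2W^2$ be a constant from Observation~\ref{obs:large}. The
output points are
\begin{align*}
 a_{il}&=2D^2A_i+(0,\,-D\sigma_l-\pi_l),\\
 b_{jl}&=2D^2B_j+(0,\,D\sigma_l-\pi_l),\\
 p_{ij}&=D(D-z)A_i+D(D+z)B_j+(0,\,z^2).
\end{align*}
Here $a_{il}$ and $b_{jl}$ are present for all $i,j\le d$ and $l\le g$.
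There is one point $p_{ij}$ for each input, and $z$ is the value that
belongs to this input. For fixed~$i$, the points $a_{il}$ form a column,
and so do the points $b_{jl}$ for fixed~$j$. There are $2dg+m=O(n)$
points. Each table entry takes $O(\sqrt n)$ steps, each $A_i$ and $B_j$
takes $O(\log n)$ steps, and each point then takes $O(1)$ steps. So the
size is $O(n)$.

\emph{The orientations.} Assume only that the range tests are passed.
After division by $D^2$, the points $a_{il}$, $b_{jl}$, and $p_{ij}$
differ from their anchors $2A_i$, $2B_j$, and $A_i+B_j$ by at most
$3ZW/D$ in each coordinate. So the columns are ordered like their
anchors, with horizontal gaps of at least~$1$. Since $D>Z^2$, the height
of $a_{il}$ decreases with~$l$, and the height of $b_{jl}$ increases
with~$l$. There are three kinds of triples.

\textbf{(a)} At least two points are in the same column. If all three
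are, the sign is~$0$. Otherwise, it is nonzero, and it is determined by
the two orders just described.

\textbf{(b)} The three anchors are not collinear. Their determinant is a
nonzero integer, and the perturbation changes it by at most
$72ZW^2/D<1$. So the triple is oriented like its anchors.

\textbf{(c)} The triple is $a_{il},p_{ij},b_{jl'}$. The point
$\frac{D-z}{2D}a_{il}+\frac{D+z}{2D}b_{jl'}$ has the same $x$-coordinate
as~$p_{ij}$. Hence, the signed height of $p_{ij}$ above the line
$a_{il}b_{jl'}$ is
\[
 \frac D2(\sigma_l-\sigma_{l'})+z^2-\frac z2(\sigma_l+\sigma_{l'})
 +\frac{D-z}{2D}\pi_l+\frac{D+z}{2D}\pi_{l'} .
\]
If $l\ne l'$, the first term has absolute value at least $D/2$, and the
other terms contribute at most $4Z^2$. So the sign is that of $l-l'$. If
$l=l'$, the height is exactly
\[
 z^2-\sigma_lz+\pi_l=(z-\alpha_l)(z-\beta_l).
\]

Thus, only the triples $a_{il},p_{ij},b_{jl}$ depend on the inputs. We
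let $\omega$ prescribe that $p_{ij}$ lies above every line
$a_{il}b_{jl}$, and we give all other triples the signs found above.
Under the range tests, the output points then have the orientations
$\omega$ if and only if \eqref{eq:gaps} holds for every input. So the
feasible set is as claimed, and (G1) and (G3) hold.

Finally, we list the columns from left to right, each from bottom to
top. We replace every $y$-coordinate $y$ by $y+Ex$, for a constant $E$
that exceeds all differences of $y$-coordinates. This shear preserves
the orientations and gives (G2).
\end{proof}

\section{Obtaining Sign Functions from Programs}\label{sec:chirotopes}

We call a sign function \emph{constructible} if it comes with a family
of subsets, called \emph{lines}, and an ordering of the elements, such
that the following holds. Each line has at least three elements, no line
contains all elements, and two lines share at most one element. Three
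distinct elements have sign $0$ exactly if they lie on a common line.
Finally, each element lies on at most two lines that contain two earlier
elements. This section proves the following.

\begin{proposition}\label{prop:staudt}
Given a geometric program of size $n$ with feasible set $F$, we can
compute in polynomial time a constructible sign function $\chi_0$ on
$O(n)$ elements such that $\cV(\chi_0)$ has as many components as~$F$.
Every member of $\cV(\chi_0)$ lies in an open halfspace.
\end{proposition}

Numbers will be represented by slopes, and $\chi_0$ has to prescribe the
order of all these slopes. We first make the order within each single
operation predictable. Then we give each operation its own unit, so that
values from different operations are never compared.

\subsection{Ordering the Operands}

An \emph{ordered program} works with the constant $1$ and with
\emph{registers}, whose values are greater than~$1$. It has five kinds
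of instructions:
\begin{itemize}
\item an \emph{input} $x$;
\item a \emph{product} $z=xy$ of two registers;
\item a \emph{sum} $z=x+y$, where $1\le x<y$ or $x=y=1$;
\item a \emph{difference} $x=z-y$, where $1<x<y$;
\item a \emph{list} $x_1<\dots<x_h$ of registers, which only asserts
these inequalities.
\end{itemize}

Using one sum and $O(n)$ products, we compute a constant $K\ge10$ such
that, on $F$, every step $v$ of the geometric program satisfies
$|v|\le K/10$. We also compute $L=K^3$ and $K+L$. We represent $v$ by
the register $\hat v=v+K$. Inputs become inputs, $\hat 1=1+K$, and
\begin{align*}
 \widehat{v+w}&=\bigl(\hat v+(\hat w+L)\bigr)-(K+L),\\
 \widehat{v-w}&=\bigl(\hat v+(K+L)\bigr)-(\hat w+L),\\
 \widehat{vw}&=(K+\hat v\hat w)-K\cdot\widehat{v+w}.
\end{align*}
These are polynomial identities. On $F$, every register with a hat lies
between $0.8K$ and $1.2K$, so all sums and differences above satisfy the
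required inequalities. A test $v>0$ becomes the list $K<\hat v$.

For the output points, set $\xi_j=\hat x_j$ and $\eta_j=\hat y_j+L$. The
ordered program ends with two lists. The first contains the $\xi_j$,
with one entry for each column, and the second contains the~$\eta_j$. By
(G2), both are increasing on~$F$. If $i<j$ lie in different columns,
then on $F$ we also have
\begin{equation}\label{eq:ratio}
 \eta_j/\eta_i<1+K^{-2}<1+\tfrac1{2K}<\xi_j/\xi_i .
\end{equation}

\subsection{Defining the Signs}

The elements of $\chi_0$ are \emph{directions} and \emph{points}. The
direction with slope $z\ge0$ stands for the vector $(1,z,0)$, and the
direction $\infty$ stands for $(0,1,0)$.

Besides $0$ and $\infty$, there is one \emph{block} of directions for
each instruction. Its first direction $U$ is its \emph{unit}. The
intended slopes are
\[
\begin{array}{ll}
 \text{input:} & U<xU,\\
 \text{product:} & U<xU<xyU,\\
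 \text{sum or difference:} & U\le xU\le yU<(x+y)U,\\
 \text{list:} & U<x_1U<\dots<x_hU.
\end{array}
\]
Equality occurs only for an operand that is the constant~$1$, and then
we use the element $U$ itself. We order the directions block by block,
with $0$ first and $\infty$ last. Each register $x$ is the ratio of two
slopes $S<xS$ in the block that defines it.

The points are grouped into \emph{clusters} of three types. We describe
each type by a model.

\medskip\noindent
\textbf{Type 1:} For slopes $0<a<b<c$, take the points $(1/a,0)$,
$(1/b,0)$, $(0,-1)$, and $(0,-c/a)$. Their six connecting lines, or
\emph{sides}, have the slopes $0,\infty,a,b,c$, and $bc/a$. With $a=S$
and $b=xS$, this cluster multiplies a slope $c$ of the current block by
the earlier register~$x$. We use it twice in a product, once for each
operand register of a sum or difference, and once for each entry of a
list.

\medskip\noindent
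\textbf{Type 2:} For slopes $0<a\le b$, take the points $(0,0)$,
$(1,0)$, $(1,a)$, and $(0,-b)$. The sides have the slopes
$0,\infty,\infty,a,b$, and $a+b$. We use one such cluster in each sum
and each difference, with $a=xU$ and $b=yU$.

\medskip\noindent
\textbf{Type 3:} There is one cluster of this type. Let $U$ and $V$ be
the units of the last two lists, and set $X_j=\xi_jU$ and
$Y_j=\eta_jV$, so that $X_j<Y_j$. Take the points
\[
 o_1=(0,0),\qquad o_2=(0,-1),\qquad
 q_j=\frac{(1,X_j)}{Y_j-X_j}\quad(j=1,\dots,J).
\]
The lines $o_1q_j$ and $o_2q_j$ have the slopes $X_j$ and~$Y_j$. As a
vector, $q_j$ is a positive multiple of $(1,X_j,Y_j-X_j)$. Hence,
\emph{the points $q_j$ have the same orientations as the output points}.
The orientations of triples that contain $o_1$ or $o_2$ follow from the
order of the slopes. We will require that
\begin{equation}\label{eq:units}
 (\eta_j-\eta_i)V>(\xi_j-\xi_i)U\qquad\text{for all } i<j .
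\end{equation}
This says that $q_j$ lies to the left of~$q_i$. If $i$ and $j$ are in
the same column, the line $q_iq_j$ has slope~$X_j$. Otherwise,
\eqref{eq:ratio} shows that $q_j$ is higher than~$q_i$. Then the line
$q_iq_j$ has negative slope, so its position relative to all directions
is known.

\medskip
We number the clusters, starting with the one of Type~3. For two points,
we write $q\prec q'$ if $q$ is in a later cluster than $q'$, or if they
are in the same cluster and $q$ precedes $q'$ in the lexicographic order
by $(y,x)$ in the model. Now $\chi_0$ is the alternating function given
by these rules.
\begin{enumerate}
\item[(R1)] Three directions have sign~$0$. For a point $q$ and
directions $u$ before $u'$, we set $\chi_0(q,u,u')=+1$.
\item[(R2)] Three points of one cluster, or two such points and a
direction, have the sign that they have in the model. For three points
$q_j$, this means the sign given by~$\omega$.
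\item[(R3)] If $q$ is in an earlier cluster than $q'$, then
$\chi_0(q,q',u)=+1$ for every direction~$u$.
\item[(R4)] Consider three points that are not all in one cluster, and
let $\Gamma$ be the last cluster that contains one of them. Let $r$ be
the one point inside $\Gamma$ or the one point outside $\Gamma$,
whichever applies, and let $q\prec q'$ be the other two. Then
$\chi_0(q,q',r)=-1$ if $r\in\Gamma$, and $\chi_0(q,q',r)=+1$ otherwise.
\end{enumerate}
The signs in (R2) and the order $\prec$ do not depend on the numerical
values of the slopes. For Types~1 and~2, this is immediate from the
coordinates, and for Type~3 we have just seen it. So $\chi_0$ is well
defined, even if $F$ is empty, and we can compute it in polynomial time.

\begin{lemma}\label{lem:constructible}
The sign function $\chi_0$ is constructible.
\end{lemma}

\begin{proof}
By (G3), the lines are as follows: the set of all directions; the sides
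of the clusters of Types~1 and~2, each with its direction; the sets
$\{o_1,o_2,\infty\}$ and $\{o_2,q_j,Y_j\}$; and the columns, each with
$o_1$ and its direction~$X_j$.

We list $0$ and $\infty$ first and then go through the instructions. For
each instruction, we list its unit and, for an input, its second
direction. Every other direction is produced by one side of one cluster,
whose other five directions are already listed. We list the four points
of that cluster, with the two points of this side last, and then the new
direction. We end with $o_1,o_2,q_1,\dots,q_J$.

For a direction, only the line of directions and the side that produces
it can contain two earlier elements. For a point of Type~1 or~2, at most
two sides do. For $o_1$ there is no such line, for $o_2$ there is one,
and each $q_j$ lies on only two lines altogether.
\end{proof}

\subsection{Describing All Realizations}

In every member of $\cV(\chi_0)$, the vectors of $0$, $\infty$, and
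$o_1$ form a positive basis. A unique element of $\GL$ maps them to the
standard basis. By (R1), we can then scale the other vectors by unique
positive factors so that the directions have the form $(1,z,0)$, with
increasing $z>0$, and the points have the form $(x,y,1)$. Let $\cN$ be
the space of these \emph{normalized} realizations. Then $\cV(\chi_0)$ is
the product of $\cN$ and a connected space. For a normalized
realization, the linear form $(x,y,w)\mapsto x+y+\mu w$ is positive on
all vectors if $\mu$ is large. So the next lemma completes the proof of
Proposition~\ref{prop:staudt}.

\begin{lemma}\label{lem:normalized}
The space $\cN$ arises from $F$ by a sequence of convex choices.
\end{lemma}

\begin{proof}
Take a normalized realization, and define the value of each register as
the ratio of its two slopes. After two points of a cluster are placed,
each further point is the intersection of two lines with distinct
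prescribed slopes. So each cluster is the image of its model under a map
$q\mapsto\lambda q+w$, and $\lambda>0$ by (R2). In particular, the
slopes of the sides satisfy the relations of Types~1 and~2. It follows
that the registers obey all instructions. If we subtract $K$ from the
input registers, we obtain a vector $s\in\R^m$ with $\hat v=v(s)+K$ for
every step~$v$. The lists show that $s$ passes all tests, and the
cluster of Type~3 shows that the output points have the
orientations~$\omega$. Thus $s\in F$. By (R2), \eqref{eq:units} holds as
well.

Conversely, fix $s\in F$. We describe all normalized realizations that
give this vector. First, we choose the units one after another. The
order within each block is correct because $s\in F$. So a unit only has
to exceed all earlier slopes, and the last unit must also satisfy
\eqref{eq:units}. Each time, the admissible values form an open
half-line. Next, we choose any scale $\lambda>0$ for the first cluster,
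whose point $o_1$ is at the origin.

Then we choose the parameters $(\lambda,w)$ of the other clusters, in
order. Let $\Gamma$ be the next cluster. Rules (R1) and (R2) hold
whenever $\lambda>0$. A determinant in (R3) or (R4) with one point of
$\Gamma$ is an affine function of $(\lambda,w)$. With two points of
$\Gamma$, it is $\lambda$ times an affine function. So the admissible
parameters are defined by strict affine inequalities, which depend
continuously on the earlier choices.

To see that admissible parameters exist, take $\lambda=1$ and
$w=\rho\,(1,-\gamma)$, where first $\gamma>0$ is small and then $\rho$
is large. Now $\Gamma$ lies below and to the right of all earlier
points, which is (R3). Let $q\prec q'$ be two points that are both
earlier than $\Gamma$ or both in~$\Gamma$. By (R2) and (R3), $q'$ is
higher than~$q$, or equally high and further to the right. So
$\det\bigl(q'-q,(1,-\gamma)\bigr)<0$ for small~$\gamma$. For
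large~$\rho$, this gives both cases of (R4).
\end{proof}

\section{Removing Collinearities}\label{sec:splitting}

The last step is a variant of the perturbation of constructible
configurations used by Mn\"ev~\cite{mnev}, Jaggi et al.~\cite{jmsw}, and
Shor~\cite{shor}. We remove one incidence at a time, which makes it easy
to follow the components.

\begin{lemma}\label{lem:splitting}
Given a constructible sign function $\chi_0$ on $n$ elements, we can
compute in polynomial time a sign function $\chi_1$ on at most $4n$
elements that is nonzero on all triples of distinct elements, such that
$\cV(\chi_1)$ and $\cV(\chi_0)$ have the same number of components. If
$\chi_0$ has a realization in an open halfspace, then so does~$\chi_1$.
\end{lemma}

\begin{proof}
Let $\chi$ be the current sign function, and let $p$ be an element that
lies on one line $\ell$ or on two lines $\ell,\ell'$. Choose
$b\in\ell\setminus\{p\}$ and $a\notin\ell$, with $a\in\ell'$ if $\ell'$
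exists. To \emph{split} $p$, we add the elements
\[
 p'=\begin{cases}
 p+\varepsilon a & \text{if $\ell'$ exists,}\\
 p+\varepsilon a+\varepsilon^2b & \text{otherwise,}
 \end{cases}
 \qquad\qquad p''=p-\delta p',
\]
where $\varepsilon>0$ is small and $\delta>0$ is much smaller, and then
we delete~$p$. Formally, $\chi(p',x,y)$ is the first nonzero value among
$\chi(p,x,y)$, $\chi(a,x,y)$ and, in the second case, $\chi(b,x,y)$.
Similarly, $\chi(p'',x,y)$ is the first nonzero value among
$\chi(p,x,y)$ and $-\chi(p',x,y)$. If there is no such value, the sign
is~$0$. By these rules, $p'$ and $p''$ end up on $\ell'$ if it exists,
and they end up in no other collinear triple. The line $\ell$ loses~$p$,
and we discard it if only two elements remain.

Adding $p'$ is a convex choice, within the plane of $\ell'$ or within
$\R^3$. Adding $p''$ is a convex choice within the plane spanned by $p$
and~$p'$. In both cases, the displayed formulas show that a choice
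exists for every realization.

We claim that restoring $p$ is a convex choice as well. Take any
realization without~$p$. The vectors $p'$ and $p''$ lie on opposite
sides of the plane of~$\ell$, so their positive combinations meet this
plane in one open ray. Let $p$ be a vector on this ray, and let $x,y$ be
two other old elements. If $\chi(p,x,y)\neq0$, then both $p'$ and $p''$
have this sign with $x,y$, and hence so does~$p$. Otherwise, $x$ and $y$
both lie on $\ell$ or both lie on~$\ell'$, and the determinant vanishes,
as required. The triples $(p,p',y)$ and $(p,p'',y)$ get the signs of
$(p'',p',y)$ and $(p',p'',y)$, and these are the signs given by the
rules. So every vector on the ray is admissible. No other vector is,
since $p$ must lie in the plane of $\ell$ and in the plane of $p',p''$,
and the opposite ray has the wrong signs. This proves the claim. By
Observation~\ref{obs:choice}, a split preserves the number of
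components. It clearly preserves the existence of a realization in an
open halfspace.

Now we process the elements of $\chi_0$ in reverse order. When we reach
$p$, all remaining lines consist of $p$ and earlier elements, so $p$
lies on at most two of them. If it lies on one, we split it. If it lies
on two, we split it and then split $p''$ and~$p'$, each of which lies on
one line. So $p$ is replaced by at most four elements that lie on no
line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universality}]
Propositions~\ref{prop:tables} and~\ref{prop:staudt} and
Lemma~\ref{lem:splitting} give a sign function $\chi_1$ on $O(n)$
elements such that $\cV(\chi_1)$ has one component for each solution. If
there is a solution, then $\chi_1$ has a realization in an open
halfspace. Hence it is the order type of a point set, and
Lemma~\ref{lem:vectors} applies. If there is no solution, then
$\cP(\chi_1)$ is empty. Only in this case can $\chi_1$ violate the
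axioms of an abstract order type. We check the axioms in polynomial
time, and if they fail, we return a fixed non-realizable abstract order
type~\cite{ringel}.
\end{proof}

\section{Applying the Universality Theorem}\label{sec:applications}

\subsection{Prescribing the Number of Classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that Theorem~\ref{thm:universality} uses at most $C_0\nu$
elements for a table system of size~$\nu$. Set
$\nu=\lfloor(n-1)/C_0\rfloor$, $Q=\lfloor\sqrt\nu\rfloor$, and
$m=\lfloor\nu/7\rfloor$. For a suitable $c>0$ and large $n$, we have
$Q^m\ge n^{cn}$. Given $k\le Q^m$, we use the table $\{1,\dots,Q\}$ and
the single test
\[
 k-\sum_{i=1}^m(s_i-1)\,Q^{i-1}>0 .
\]
It has exactly $k$ solutions. We compute the constants $0,\dots,Q$ once,
and we evaluate both the sum and the base-$Q$ expansion of $k$ by
Horner's rule. This takes at most $6m+Q+O(1)\le\nu$ steps. So there is
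an order type on fewer than $n$ points with exactly $k$ isotopy classes.

We add points until there are~$n$. Each time, we take a convex hull edge
$pa$ and a third point $b$, and we add
$p+\varepsilon(a-p)-\varepsilon^2(b-p)$ for a small $\varepsilon>0$. The
result is in general position, and its order type does not depend on the
realization. So this is a convex choice, and it preserves the number of
classes. It also adds a vertex to the convex hull. By
Theorem~\ref{thm:urs}, the final order type is the only one with its
radial system.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:verify}]
By Ben-Or's theorem~\cite{benor}, an algebraic computation tree that
decides membership in a subset of $\R^d$ with $k$ components has depth
at least $\Omega(\log k)-O(d)$. Apply this to $\cP(\chi)$, with $d=2n$
and $k=\lfloor n^{cn}\rfloor$.
\end{proof}

\subsection{Simulating Turing Machines}

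The following proof combines linear speed-up~\cite{hs} with the offline
memory checking of Blum et al.~\cite{blum}.

\begin{proof}[Proof of Corollary~\ref{cor:turing}]
We may assume that $t$ is large. We pack $\lfloor\gamma\log t\rfloor$
tape cells into one, for a small constant $\gamma>0$. This gives a
machine that simulates $M$ on the packed input in $u=O(t/\log t)$ moves.
We let it idle after halting, and we let each tape have $O(u)$ cells,
enough for all runs. A transition is a tuple of a fixed length $d\ge2$.
It gives the old and new state and, for each tape, the symbol read, the
symbol written, and the head movement. Its entries are numbered by
\emph{digits} in $\{1,\dots,Q\}$, where $Q=t^{\Theta(\gamma)}$. We
choose $\gamma$ so that $Q^d\le t^{1/3}$.

The table consists of the digits and of the codes $\sum_{i=1}^dx_iQ^i$
of all legal transitions $(x_1,\dots,x_d)$. Different tuples of digits
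have different codes, and all codes exceed~$Q$. So one test forces an
input to be a digit, or to be a code. An equation $v=0$ is expressed by
the tests $1+v>0$ and $1-v>0$. An integer in $\{0,\dots,u\}$ can be
guessed with $O(1)$ digits. For each time $\tau=1,\dots,u$, we guess $d$
digits and a code, and we check that they match. We also check that
consecutive states agree, that the first state is initial, and that the
last state accepts. The head positions are computed by addition.

It remains to check, for each tape, that the symbols read are correct.
Let $h_\tau$, $r_\tau$, and $w_\tau$ be the head position, the symbol
read, and the symbol written at time~$\tau$. Let $e_j$ be the initial
symbol of cell~$j$. We guess a time $\rho_\tau<\tau$ for each $\tau$,
and a time $\rho'_j$ and a symbol $f_j$ for each cell~$j$. We require
the equality of multisets
\[
 \{(j,0,e_j)\}_j\cup\{(h_\tau,\tau,w_\tau)\}_\tau
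 =\{(h_\tau,\rho_\tau,r_\tau)\}_\tau\cup\{(j,\rho'_j,f_j)\}_j .
\]
A correct run satisfies this if each guess refers to the most recent
write to the cell. Conversely, suppose that it holds, and let
$\tau_1<\tau_2<\cdots$ be the visits to some cell. The read at $\tau_1$
can only be matched with time~$0$. Then the read at $\tau_2$ can only be
matched with time~$\tau_1$, and so on. Hence all reads are correct.

We encode the triples injectively as positive integers of size
$t^{O(1)}$, using a fixed base. Let $x_i$ and $y_i$ be the $O(u)$
numbers on the two sides. The multisets are equal if and only if the
polynomials $\prod_i(X+x_i)$ and $\prod_i(X+y_i)$ are equal. Their
coefficients are positive integers of size $t^{O(u)}$. With $O(\log t)$
squarings, we obtain an integer $X$ that exceeds all coefficients, and
it suffices to compare the two products at this~$X$.

In total, we have a table system of size $O(u)$ that has a solution
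exactly if $M$ accepts~$w$. Theorem~\ref{thm:universality} completes the
proof.
\end{proof}

\section{Conclusion}

Let $I(n)$ be the largest number of isotopy classes of an order type on
$n$ points. We have determined $\log I(n)$ up to a constant factor. Our
constant $c$ is small, and the constant itself remains open.

\begin{problem}
Does $\log I(n)/(n\log n)$ converge, and if so, to which value in
$(0,2]$?
\end{problem}

By Theorem~\ref{thm:main}, an algorithm that constructs a point set in
every isotopy class of a radial system needs $n^{\Omega(n)}$ time. This
does not exclude a faster way of finding out whether there is any such
point set.

\begin{problem}
Can we decide in $2^{O(n)}$ time whether a radial system on $n$ elements
comes from a point set?
\end{problem}

\end{document}
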